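\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{\mathcal C}
\newcommand{\ui}{\underline i}
\newcommand{\ua}{\underline a}
\newcommand{\up}{\underline p}
\newcommand{\BR}{\mathsf{BReach}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Clock}{\mathsf{Clock}}
\newcommand{\Checkk}{\mathsf{Check}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Far}{\mathsf{Far}}
\newcommand{\Halt}{\mathsf{Halt}}
\newcommand{\link}{\mathit{link}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Cut}{\mathit{Cut}}
\newcommand{\sm}{\setminus}

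\title{Optimality of Backward Reachability for Array-based Systems:\\
Complexity and Invariant Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backward reachability decides the safety of array-based systems whenever
the configurations over the underlying topology are well-quasi-ordered,
but it may need an enormous number of iterations. Whether another method
can do substantially better has been settled only in particular cases,
each through its own ordinal analysis.

We prove that, for finite data, no method can do so on any
well-quasi-ordered topology given by unary and binary relations. Let
$T(n)$ be the worst-case number of iterations on instances of size $n$.
Backward reachability runs in time $T(p(n))$ for a polynomial $p$, while
every sound verifier needs more than $T(n)$ steps on some safe instance
of size polynomial in $n$. The safety problem is complete for the time
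class of $T$. The same function gives the worst-case size of the smallest
faulty network and the worst-case number of quantifiers in the smallest
safety invariant, and it is a lower bound on the length of safety proofs
in every proof system. The proof uses no ordinals. It turns any instance
on which backward search is slow into an exact clock, using a procedure
that reads a configuration of unbounded size with a fixed number of
auxiliary Boolean arrays.
\end{abstract}

\section{Introduction}

Backward reachability is the standard decision procedure for the safety
of well-structured systems~\cite{ACJT,FS}. Starting from the unsafe
states, it adds predecessors until it meets an initial state or nothing
new appears. A well-quasi-ordering (wqo) of the states guarantees that
one of the two eventually happens. The cost, however, can lie far beyond
the primitive recursive functions, and one would like to know whether the
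procedure or the problem is to blame.

\subsection{Array-based systems and the cost of backward reachability}

Ghilardi and Ranise~\cite{GR} study the procedure in the declarative
framework of \emph{array-based systems}, on which the model checker
\textsc{mcmt} is built. The processes of a network are the elements of a
finite structure taken from a class called the \emph{topology}. Their
local states are stored in arrays. A transition selects a few processes,
tests them, and updates all processes at once. Backward reachability
terminates as soon as embeddings well-quasi-order the
configurations~\cite[Section~4]{GR}. This criterion applies to sets,
linear orders, forests, cographs and infinitely many other topologies.

Matching upper and lower bounds are known for a list of well-structured
models, including lossy counter machines, lossy channel systems and
nested counter systems. They follow one recipe~\cite{SS13}. The upper
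bound comes from a length function theorem for the wqo. The lower bound
comes from encoding ordinals in configurations and implementing a Hardy
function and its inverse so that both tolerate losses. All of this has to
be redone for each new ordering.

We prove a matching lower bound for all topologies at once, provided
their relations have arity at most two and the data are finite. Fix such
a wqo topology, and let $T(n)$ be the worst-case number of iterations of
backward reachability on instances of size $n$.
\begin{enumerate}[(i)]
\item \emph{Backward reachability is optimal.} It runs in time $T(p(n))$
for a polynomial $p$. For every sound verifier and all large $n$, there
is a safe instance of size polynomial in $n$ on which the verifier takes
more than $T(n)$ steps (Theorem~\ref{th:opt} and
Corollary~\ref{cor:closure}).
\item \emph{The function $T$ determines the complexity of safety.} The
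safety problem is complete for the time class of $T$. Safety over one
topology reduces to safety over another exactly when the two functions
compare accordingly (Theorem~\ref{th:complete}).
\end{enumerate}
Hence, to prove that a topology is hard, it suffices to exhibit instances
with long shortest error traces.

Long traces do not by themselves make a problem hard: a family of
instances that are all unsafe is decided in constant time. Our task is to
convert a slow instance into a clock that lets an array-based system
simulate a Turing machine \emph{exactly}. The obstacle is that these
systems cannot test a set of processes for emptiness. They can only
discard the set, and a simulation that relies on this may produce
arbitrary wrong answers.

Two ideas overcome the obstacle. The first is that a configuration at
distance $m$ from the unsafe states is a counter that can only err
\emph{upwards}: whatever is discarded, at least $m$ steps are needed to
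drive it to an unsafe state. Ordinary counters can only err downwards. We
arrange that every faulty execution of a test costs one unit of an
ordinary counter of value at most $m$, and we repeat the test before the
first step and after each step. One execution must then be faultless.

The test certifies a new configuration at distance at least $m+1$, so it
has to find out what that configuration is. This is the second idea.
Processes have no identifiers and a bounded amount of memory, but they
can be read in an order that lets us store temporary identifiers in the
\emph{cardinalities} of definable sets. Here we use the theorem of Duron,
M\"ahlmann and Toru\'nczyk~\cite{DMT} that hereditary $2$-wqo graph
classes have bounded clique-width.

\subsection{Backward reachability and invariant size}

The second theme of~\cite{GR} is the use of invariants to prune the
search. The experiments reported there show large gains, and one might
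hope that a good invariant always replaces a long search. We show that on
each of our topologies this fails in the worst case.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item \emph{Certificates are as large as the search.} Up to a polynomial
change in $n$, the function $T$ is the worst-case number of quantifiers
in a smallest safety invariant, and also the worst-case number of
processes needed to exhibit an error (Theorem~\ref{th:inv}). In every
sound proof system, some safe instances of size polynomial in $n$ have no
proof shorter than $T(n)$ (Corollary~\ref{cor:proofs}).
\end{enumerate}

\subsection*{How to read the paper}

After Sections~\ref{sec:prelim} and~\ref{sec:br}, the argument divides
into two tracks, which meet only in the statement of
Theorem~\ref{th:read}.
\begin{itemize}
\item \emph{Structural track.} Section~\ref{sec:read} and the Appendix
show how a program can read a configuration.
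\item \emph{Algorithmic track.} Section~\ref{sec:clock} builds the clock,
and Section~\ref{sec:opt} derives (i)--(iii) from it.
\end{itemize}
Section~\ref{sec:disc} discusses earlier work and what remains open.

\section{Formal Preliminaries}\label{sec:prelim}

We put $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$. A function is
\emph{elementary} if it is computable in time $\exp_h(n)$ for some $h$.
Structures are finite and substructures are induced. We identify a
structure with its support and call its elements \emph{processes}.

\subsection{Topologies and Embeddings}

Let $\Sigma$ be a finite relational signature whose symbols have arity at
most two. For distinct elements $u,v$ of a $\Sigma$-structure, $e(u,v)$
records which binary relations hold of $(u,v)$ and which hold of $(v,u)$.
Thus $e(u,v)$ ranges over a finite set $\Gamma$ and determines $e(v,u)$.

\begin{definition}
A \emph{topology} is a non-empty class $\Cc$ of $\Sigma$-structures,
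closed under isomorphisms and substructures, in which every member is a
proper substructure of another member. It is a \emph{wqo topology} if,
for every $k$, each infinite sequence of $k$-coloured members of $\Cc$
has a term that embeds, preserving colours, into a later term.
\end{definition}

Being a wqo topology is the termination hypothesis of~\cite{GR}, required
for all enumerated data-types. The extension requirement is mild. In a
wqo class, a member without arbitrarily large extensions lies in a
maximal member, and the maximal members form a finite antichain. So the
requirement discards only finitely many networks.

\begin{example}
Sets, linear orders, equivalence relations, total pre-orders, forests
with their ancestor order, and cographs are wqo topologies. This follows
from Higman's lemma and Kruskal's theorem; for cographs see~\cite{AL}.
\end{example}

\begin{assumption}
We fix a wqo topology $\Cc$. All constants and polynomials may depend on
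it, and satisfiability always means satisfiability over $\Cc$.
\end{assumption}

By an argument of Pouzet~\cite{Pou}, $\Cc$ has finitely many minimal
non-members. Indeed, given a minimal non-member $B$ and $v\in B$, colour
each $u\in B\sm\{v\}$ by $e(u,v)$ and by the atomic type of $v$. An
embedding between two such coloured structures extends to the two
non-members, which are then isomorphic. In particular, membership in
$\Cc$ is decidable in polynomial time.

\subsection{Clique-width}

A class of graphs is \emph{$2$-wqo} if its $2$-coloured members are
well-quasi-ordered by colour-preserving induced embeddings.

\begin{theorem}[{\cite[Theorem~1.3]{DMT}}]\label{th:dmt}
Every $2$-wqo class of graphs that is closed under induced subgraphs has
bounded clique-width.
\end{theorem}

We need one standard property of clique-width~\cite{CO}. A graph of
clique-width at most $k$ has a binary tree whose leaves are its vertices,
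such that the vertices below any node have at most $k$ distinct
neighbourhoods among the remaining vertices.

\section{Backward Reachability}\label{sec:br}

\subsection{Array-based Systems}

We use the format of~\cite{GR} with Boolean arrays, which we also regard
as sets of processes. Enumerated data-types can be coded in this way with
polynomial overhead. An \emph{instance} $S=(\ua,I,\tau,U)$ consists of
arrays $\ua=a_1,\dots,a_k$, a universal \emph{initial} formula $I$, an
existential \emph{unsafe} formula $U$, and a disjunction $\tau$ of
\emph{transitions}
\[
\exists\ui\,\Big(\phi(\ui)\wedge\bigwedge_{l=1}^k
   \forall j\,\big(a'_l[j]\leftrightarrow\psi_l(\ui,j)\big)\Big).
\]
Here $\phi$ and the $\psi_l$ are quantifier-free formulae over $\Sigma$,
equality and $\ua$. We assume that $U$ and each transition existentially
quantify at least one variable, and we call the values of these variables
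\emph{witnesses}. The size $|S|$ is the length of the text of $S$.

A \emph{configuration} is a structure $A\in\Cc$ together with values for
the arrays. Transitions change the arrays and leave $A$ fixed. The
instance is \emph{unsafe} if some run leads from a configuration
satisfying $I$ to one satisfying $U$, and \emph{safe} otherwise. The
\emph{safety problem} over $\Cc$ asks whether a given instance is safe.

\subsection{Distance and Depth}

The \emph{distance} $d(x)\in\mathbb N\cup\{\infty\}$ of a configuration
$x$ is the least length of a run from $x$ to a configuration satisfying
$U$.

\begin{lemma}\label{lem:mono}
\begin{enumerate}[\rm(i)]
\item If $x$ embeds into $y$, then $d(y)\le d(x)$.
\item If $d(x)=m<\infty$, then $x$ has a sub-configuration of distance
$m$ with at most $(m+1)|S|$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
The effect of a transition on a process depends only on the atoms that
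hold of this process and the witnesses. Hence runs lift along embeddings,
which gives (i). For the same reason, a run restricts to any subset that
contains all its witnesses. For (ii), keep the witnesses of a shortest
run and those of $U$, and apply (i).
\end{proof}

The sets $\{x\mid d(x)\le m\}$ form an increasing chain of upward closed
subsets of a wqo, so only finitely many distances occur. The \emph{depth}
$D(S)$ is the largest finite distance; we put $D(S)=0$ if $U$ is
unsatisfiable. Let
\[
T(n)=\max\{D(S)\mid |S|\le n\}.
\]
The procedure $\BR$ of~\cite{GR} starts with $\varphi:=U$ and
$\beta:=\bot$. While $\varphi\wedge\neg\beta$ is satisfiable, it answers
`unsafe' if $I\wedge\varphi$ is satisfiable, and otherwise replaces
$\beta$ by $\beta\vee\varphi$ and $\varphi$ by its pre-image under
$\tau$. On leaving the loop it answers `safe'.

\begin{proposition}\label{prop:upper}
$\BR$ enters its loop at most $D(S)+1$ times, and exactly this often if
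$U$ is satisfiable and $I$ is not. It can be implemented in time
$\exp_2(D(S)+|S|+c_0)$ for a constant $c_0$.
\end{proposition}
\begin{proof}
After $m$ iterations, $\varphi\wedge\neg\beta$ defines the configurations
of distance exactly $m$. The finite distances form an initial segment of
$\mathbb N$, which gives the first claim. Pre-images are computed by
substituting the $\psi_l$ for the array atoms. Thus $\varphi$ and $\beta$
are existential formulae of size $|S|^{O(m+1)}$ with at most $(m+1)|S|$
quantifiers. Since $I$ and $\neg\beta$ are universal, both tests can be
decided by inspecting all configurations with at most $(m+1)|S|$
elements. This takes time exponential in a polynomial in $m+|S|$.
\end{proof}

So $T(n)$ is, up to one, the worst-case number of iterations.

\subsection{Programs}

It is convenient to describe instances as non-deterministic
\emph{programs}. A program has a finite control graph, finitely many
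sets, which are initially empty, and finitely many pointers. An
instruction may
\begin{itemize}
\item point a pointer at an arbitrary process;
\item block unless a quantifier-free condition $\phi(\up)$ on the
pointers holds;
\item perform assignments $X:=\{j\mid\psi(\up,j)\}$, where $\psi$ is
quantifier-free.
\end{itemize}
Represent each pointer by a singleton array and each control location by
an array that is everywhere true or everywhere false. This translates a
program, in polynomial time, into an instance that is unsafe iff the
program has a terminating run on some $A\in\Cc$.

A program can guess a set by clearing it and adding processes one at a
time. A \emph{counter} is a set of which we use only the cardinality. It
can be incremented by adding a new process, decremented by removing one,
copied, and cleared. There is no test for zero. The following `weak
computations' are folklore; see~\cite{Schn}.

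\begin{lemma}\label{lem:weak}
Fix $h\ge1$. There is a program that turns a counter of value $m$ into
one of value at most $\exp_h(m)$, and a program that turns a counter of
value $b$ into one of some value $m$ with $\exp_h(m)\le b$. The first can
output any prescribed set of $\exp_h(m)$ processes. The second can output
$m$ when $b=\exp_h(m)$.
\end{lemma}
\begin{proof}
To double $X$ weakly, clear a counter $Z$, repeat `decrement $X$ once and
increment $Z$ twice' any number of times, and put $X:=Z$. To halve $X$
weakly, exchange `once' and `twice'. For $h=1$, the first program sets
$X$ to $1$ and repeats `decrement the input and double $X$'. The second
clears its output, repeats `halve the input and increment the output',
and finally decrements the input once. For larger $h$, compose.
\end{proof}

\subsection{Emptiness Tests}

Let $W$ be a distinguished set, the \emph{workspace}. A
\emph{$W$-program} picks its pointers in $W$, never assigns to $W$, and
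may use one further instruction: \emph{block unless $X\cap W=\emptyset$}.
Its \emph{relaxation} is the ordinary program obtained by replacing this
instruction with $W:=W\sm X$. This is the stopping failures
transformation of~\cite{GR}. Clearly,
\begin{equation}\label{eq:relax}
\text{\parbox{.8\textwidth}{the runs of the relaxation along which $W$
does not shrink are exactly the runs of the $W$-program.}}
\end{equation}

A $W$-program can loop over a subset of $W$, visiting each element
exactly once. With nested loops it can evaluate a fixed first-order
formula over a subset of $W$ and count the elements that satisfy it. The
results do not depend on the order of the visits. A $W$-program also has
counters with zero tests, whose values range up to $|W|$. It can
therefore simulate a fixed Turing machine, storing a \emph{tape} of
length $s$ in counters bounded by $2^{O(s)}$~\cite{FMR}, and it can move
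numbers between its counters and the tape. If $W$ is too small, the
simulation blocks; it never returns a wrong result. Every $W$-program
below begins by clearing its auxiliary sets.

\section{Reading Configurations: a structural analysis}\label{sec:read}

This section is devoted to the following result.

\begin{theorem}\label{th:read}
There are a constant $c$ and, for each $k$, a $W$-program $\Read$,
constructible in time polynomial in $k$, with the following properties.
Its inputs are a set $Y\subseteq W$ and arrays $a_1,\dots,a_k$, which it
does not modify.
\begin{enumerate}[\rm(i)]
\item Every terminating run leaves on the tape an isomorphic copy of the
configuration induced on $Y$.
\item If $\log_2|W|\ge(|Y|+k+2)^c$, there is a terminating run.
\end{enumerate}
\end{theorem}

The program will read a few processes at a time. To record a new process,
it must know how this process is related to each of those read earlier,
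and these carry no marks that tell them apart. We shall give a numerical
name to each class of unread processes that look alike from the read
ones. A class can only carry a name polynomial in the number of processes
available to store it. So we need a reading order in which few classes
have few such processes.

\subsection{Labels and Blocks}

Fix $A\in\Cc$. For $F\subseteq A$ and $u,u'\notin F$, write
$u\equiv_Fu'$ if $e(u,f)=e(u',f)$ for all $f\in F$. We then say that $u$
and $u'$ are equivalent \emph{over} $F$, and we call the equivalence
classes \emph{$F$-classes}. Let $X\subseteq A\sm F$.
\begin{itemize}
\item $X$ is \emph{$F$-closed} if $\equiv_F$ and $\equiv_{A\sm X}$
coincide on $X$.
\item An \emph{$F$-split} of $X$ is a partition into non-empty sets
$X_1,X_2$ such that, for $u\in X_1$ and $v\in X_2$, the value $e(u,v)$
depends only on the $F$-classes of $u$ and $v$.
\item $X$ is \emph{$F$-connected} if it is non-empty and has no
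$F$-split.
\end{itemize}
An $F$-connected subset of $X$ lies on one side of each $F$-split of $X$.
So if we split $A\sm F$ repeatedly for as long as possible, we always end
with the maximal $F$-connected sets. These are the \emph{$F$-components}.
Both sides of an $F$-split of an $F$-closed set are $F$-closed. Hence
every set met in this process is $F$-closed.

For $Z\subseteq A$, the \emph{labels} of $Z$ are the $(A\sm Z)$-classes,
and the \emph{blocks} of $Z$ are the $(A\sm Z)$-components.

\begin{lemma}\label{lem:update}
Let $X$ be an $F$-component and $P\subseteq X$. The
$(F\cup P)$-components are the blocks of $X\sm P$ and the $F$-components
other than $X$.
\end{lemma}
\begin{proof}
An $F$-split of a set disjoint from $P$ is also an $(F\cup P)$-split. So
each $(F\cup P)$-connected set is $F$-connected and lies in an
$F$-component. Now use that the components are $F$-closed. On a component
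other than $X$, the relations $\equiv_F$ and $\equiv_{F\cup P}$ coincide,
so the component stays connected. On $X\sm P$, the relation
$\equiv_{F\cup P}$ coincides with equivalence over the complement of
$X\sm P$.
\end{proof}

\subsection{Pivots}

The next lemma is our only use of Theorem~\ref{th:dmt}. It is proved in
the Appendix.

\begin{lemma}\label{lem:cut}
There is a constant $w\ge1$ such that, for all $A\in\Cc$ and
$B\subseteq A$ with $|B|\ge2$, we can partition $A$ into two sets, each
of which has at most $w$ labels and contains at most $2|B|/3$ elements
of~$B$.
\end{lemma}

Put $K=|\Gamma|^{8w}$. Call a non-empty set $X$ \emph{narrow} if there is
$B\subseteq A\sm X$ with $|B|\le6w$ such that $\equiv_B$ and
$\equiv_{A\sm X}$ coincide on $X$. If $A$ is non-empty, then $A$ itself
is narrow.

\begin{lemma}\label{lem:pivot}
Every narrow set $X$ has a subset $P(X)$ with $1\le|P(X)|\le2w$ such that
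$X\sm P(X)$ has at most $K$ labels and all its blocks are narrow.
\end{lemma}
\begin{proof}
Let $B$ witness that $X$ is narrow. Partition $A$ into $L$ and $R$, each
with at most $w$ labels and at most $4w$ elements of $B$. This is
possible by Lemma~\ref{lem:cut}; if $|B|\le1$, take $L=A$. Let
$L_0\subseteq L$ and $R_0\subseteq R$ contain one element of each label.
Elements of $L$ that are equivalent over $R_0$ are equivalent over $R$,
and symmetrically.

Let $P=(L_0\cup R_0)\cap X$ if this set is non-empty, and let $P$ be any
one-element subset of $X$ otherwise. Put $Z=X\sm P$ and $F=A\sm Z$.
Elements of $Z$ that are equivalent over $B\cup P$ are equivalent over
$F$. Since $|B\cup P|\le8w$, the set $Z$ has at most $K$ labels.

As $F$ contains $L_0\cup R_0$, the sets $Z\cap L$ and $Z\cap R$ form an
$F$-split unless one of them is empty. So a block $X'$ of $Z$ lies on one
side, say in $L$. The set
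\[
B'=(B\cap L)\cup(P\cap L)\cup R_0\subseteq F
\]
has at most $4w+w+w$ elements. Elements of $X'$ that are equivalent over
$B'$ are equivalent over $R$, hence over $B\cup P$, hence over $F$. Since
$X'$ is $F$-closed, they are equivalent over $A\sm X'$.
\end{proof}

\subsection{Scheduling the Blocks}

The \emph{mass} of a subset of $Z$ is the total size of the blocks of $Z$
that meet it. For $Z=A\sm F$, these blocks are the $F$-components.

\begin{lemma}\label{lem:schedule}
There is a constant $c_1$ such that the blocks of any set $Z$ with at
most $K$ labels can be listed as $X_1,\dots,X_q$ with the following
property. For each $i$, the set $X_{i+1}\cup\dots\cup X_q$ can be
partitioned into \emph{groups} so that
\begin{enumerate}[\rm(a)]
\item the elements of a group are equivalent over
$(A\sm Z)\cup X_1\cup\dots\cup X_i$;
\item every group has mass at least $|X_i|$;
\item for every $t\ge1$, at most $(t+1)^{c_1}$ groups have mass at most
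$t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Record the repeated splitting of $Z$ over $A\sm Z$ as a binary tree. Its
nodes are $(A\sm Z)$-closed sets and its leaves are the blocks. Let
$\lambda(u)\in\{1,\dots,K\}$ be the number of the label of $u$. For each
node $H$ other than the root, fix a \emph{template}
$\pi_H:\{1,\dots,K\}^2\to\Gamma$ such that
$e(u,v)=\pi_H(\lambda(u),\lambda(v))$ for all $u$ in $H$ and $v$ in the
sibling of $H$. Give the root an arbitrary template.

\smallskip\noindent\emph{Regions and cells.}
Suppose that a set $G$ of blocks is \emph{marked}. A \emph{side node} is
a maximal node that contains no marked block. Two side nodes belong to
the same \emph{region} if their parents contain the same marked blocks;
these parents then lie on one path. If $G$ is empty, $Z$ is the only side
node and forms the only region. Within a region, the elements that have a
given label and lie in side nodes with a given template form a
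\emph{cell}, provided there is at least one. The cells partition the
union of the unmarked blocks, and a region has at most
$Q=K|\Gamma|^{K^2}$ cells. We need two facts.
\begin{enumerate}[(F1)]
\item Two elements $u,u'$ of a cell are equivalent over $A\sm Z$ and over
every marked block $X$. The first claim holds because their labels agree.
If the parents of their side nodes contain $X$, then $X$ lies in the
siblings of both side nodes, and the common template gives the second
claim. Otherwise the higher parent is an $(A\sm Z)$-closed set that
contains $u,u'$ and is disjoint from $X$.
\item Marking one more block, lying in a side node $H$, changes only the
region of $H$. That region is replaced by at most three regions: its side
nodes attached above $H$, those attached below $H$, and the new side
nodes inside $H$. In particular, each new cell is contained in an old
cell.
\end{enumerate}

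\noindent\emph{Saturation.}
Fix $t\ge1$. A cell is \emph{light} if its mass is at most $t$, and a
region is \emph{active} if it has a light cell. We claim that if $G$ has
at most three active regions, then some $G^*\supseteq G$ has none and
satisfies
\begin{equation}\label{eq:sat}
|G^*\sm G|\le2(2Qt+1)^{KQ}.
\end{equation}
Proceed in rounds, in each round marking all blocks that meet a light
cell. Inactive regions never change. In an active region $\mathcal R$, at
most $Qt$ blocks are marked, so $\mathcal R$ is replaced by at most
$2Qt+1$ regions. By (F2), these are of two kinds.
\begin{itemize}
\item The new region consists of side nodes of $\mathcal R$. Then no new
label occurs in it, and it has fewer cells than $\mathcal R$, because the
light cells have disappeared.
\item The new region lies inside a side node $H$ of $\mathcal R$ in which
a block was marked. Then $H$ met a light cell, and all blocks of $H$ in
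which the label of that cell occurs were marked. So fewer labels occur in
the new region than in $\mathcal R$.
\end{itemize}
In both cases the pair (number of labels, number of cells) decreases
lexicographically. Hence there are at most $KQ$ rounds, and they mark at
most $3Qt\sum_{j<KQ}(2Qt+1)^j$ blocks in all. This proves
\eqref{eq:sat}.

\smallskip\noindent\emph{The list.}
Start with no marked block and an empty list. A marked block is
\emph{waiting} until it is listed. An \emph{item} is a cell or a waiting
block. As long as there are items, choose one of least mass. If it is a
waiting block, append it to the list. If it is a cell, mark a block that
meets it. Every block is eventually listed.

Just after $X_i$ has been listed, take as groups the cells, together with
the non-empty intersections of waiting blocks with labels of $Z$.
Property (a) follows from (F1) and from the closedness of blocks.
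Property (b) holds because $X_i$ was an item of least mass.

For (c), fix $t$ and call an item light if its mass is at most $t$. Each
item yields at most $K$ groups, of the same mass as the item. So it
suffices to bound the number of light items at an arbitrary moment at
which there is one. Consider the last earlier moment without light items,
and let $G_0$ be the set marked then. Listing a block creates no light
item, so the next step marked a block; let $G_1$ be the resulting set. If
there is no such moment, put $G_0=G_1=\emptyset$. In either case $G_1$
has at most three active regions. Let $G^*\supseteq G_1$ be given by the
claim.

Each block marked after that met a light cell. By induction, all these
blocks belong to $G^*$. Indeed, suppose that $G\subseteq G^*$ and that a
block outside $G^*$ meets a light cell of $G$. By (F2), this cell
contains a cell of $G^*$, which is then light, a contradiction. So the
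number $g$ of marked blocks outside $G_0$ is at most $1+2(2Qt+1)^{KQ}$.
Every light waiting block is one of these $g$ blocks. Every light cell
lies in one of the at most $3g$ regions created by marking them, or in
the initial region. Thus there are at most $g+Q(3g+1)$ light items, which
gives (c).
\end{proof}

\begin{proposition}\label{prop:order}
There is a constant $c_2$ such that every $A\in\Cc$ has a chain of
subsets $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=A$ with
$|F_{i+1}\sm F_i|\le2w$, in which each $F=F_i$ with $i\ge1$ satisfies:
\begin{enumerate}[\rm(i)]
\item every $F$-component meets at most $K$ of the $F$-classes;
\item for every $t\ge1$, at most $(t+1)^{c_2}$ of the $F$-classes have
mass at most $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
To \emph{visit} a narrow set $X$, add $P(X)$ to $F$ and then visit the
blocks of $X\sm P(X)$ in the order given by Lemma~\ref{lem:schedule}. The
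chain is obtained by visiting $A$, starting from $F=\emptyset$.

Let $F\ne\emptyset,A$ be a member of the chain, and let $X^r$ be the set
about to be visited. The visits in progress give a sequence
$A=X^0\supsetneq X^1\supsetneq\dots\supsetneq X^r$, where $X^j$ is a
block of $Z^j=X^{j-1}\sm P(X^{j-1})$. By Lemma~\ref{lem:update} and
induction along the chain, the $F$-components are $X^r$ and, for
$j=1,\dots,r$, the blocks of $Z^j$ listed after $X^j$. Each of them is a
block of a set with at most $K$ labels, so it has at most $K$ labels
itself. This gives (i).

Partition $A\sm F$ into the labels of $X^r$ and, for each $j$, the groups
associated with the position of $X^j$ in the list for $Z^j$. By (a), each
part lies in a single $F$-class. The mass of a group is the same whether
computed in $Z^j$ or in $A\sm F$. So it suffices to count the parts of
mass at most $t$. By (b), level $j$ contributes only if $|X^j|\le t$, and
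this holds for at most $t$ values of $j$. By (c), the total is at most
$K+t(t+1)^{c_1}$.
\end{proof}

\subsection{Names}

\begin{lemma}\label{lem:link}
There is a first-order formula $\link(u,z)$ over $\Sigma\cup\{F\}$ such
that, whenever $A\in\Cc$ and $F\subseteq A$ satisfy
Proposition~\ref{prop:order}(i), $\link(u,z)$ holds iff $u$ and $z$ lie
in the same $F$-component.
\end{lemma}
\begin{proof}
Consider the $K$-coloured members of $\Cc$ that have two distinguished,
possibly equal, elements and have no split with respect to their colour
classes. Coding the distinguished elements by further colours, we get a
subset of a wqo. Let $b$ bound the size of its finitely many minimal
members. An $F$-component, coloured by its $F$-classes and with any two
elements distinguished, belongs to this subset. So any two of its
elements lie in an $F$-connected set of size at most $b$. Conversely,
every $F$-connected set lies in one component. As $\equiv_F$ is
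first-order definable, so is the statement that $u$ and $z$ lie in an
$F$-connected set of size at most $b$.
\end{proof}

A \emph{marking} $\chi$ consists of subsets $\Lambda_i$ and $C_{i,l}$ of
$A$, for $1\le i\le K$ and $1\le l\le c_2$. For arbitrary $F$ and $\chi$,
the \emph{name} of $u\in A\sm F$ is the vector $\nu_{F,\chi}(u)$ whose
$l$-th coordinate is
\[
\sum_{i=1}^K\big|\{z\in C_{i,l}\mid
 \exists u'\in\Lambda_i\sm F\ (u'\equiv_Fu\wedge\link(u',z))\}\big|.
\]

\begin{lemma}\label{lem:names}
If $F$ satisfies \textup{(i)} and \textup{(ii)} of
Proposition~\ref{prop:order}, there is a marking under which elements of
different $F$-classes have different names.
\end{lemma}
\begin{proof}
List the $F$-classes by non-decreasing mass. If the $j$-th class has mass
$t$, then $j\le(t+1)^{c_2}$. So we can give it a vector in
$\{0,\dots,t\}^{c_2}$ that no earlier class has received.

In each component, give distinct numbers from $\{1,\dots,K\}$ to the
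classes that meet it. Put an element in $\Lambda_i$ if its class has
number $i$ in its component. Suppose a class has received the vector
$(v_1,\dots,v_{c_2})$. For each $l$, choose $v_l$ elements $z$ from the
components that meet the class. Put each such $z$ in $C_{i,l}$, where $i$
is the number of the class in the component of $z$. By
Lemma~\ref{lem:link}, this occurrence of $z$ is counted in the names of
the elements of this class and of no other. So the name of every element
is the vector of its class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:read}]
Let $A$ be the substructure induced on $Y$; all formulae are evaluated in
$A$. Names can be computed by a fixed $W$-program. The program $\Read$
maintains a set $F\subseteq Y$, a marking $\chi$, and on the tape a
configuration with support $\{1,\dots,t\}$ and a table. Its invariant is
that there is an enumeration $f_1,\dots,f_t$ of $F$ such that
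\begin{itemize}
\item $i\mapsto f_i$ is an isomorphism from the configuration on the tape
to the one induced on $F$;
\item for each $u\in Y\sm F$, the table maps $\nu_{F,\chi}(u)$ to the row
$(e(u,f_1),\dots,e(u,f_t))$.
\end{itemize}
The enumeration itself is not stored. Initially $F$ and the sets of
$\chi$ are empty, and the table maps the zero vector to the empty row.
The program stops when $F=Y$. Until then it repeats the following step.

Pick distinct elements $p_1,\dots,p_r$ of $Y\sm F$, with $1\le r\le2w$,
and add them to the configuration on the tape. Their relations to
$f_1,\dots,f_t$ are found in the table. Their relations to each other,
their atomic types and their array values are tested directly. Put
$F'=F\cup\{p_1,\dots,p_r\}$ and guess a marking $\chi'$. Then loop over
all $u\in Y\sm F'$. Look up the row of $\nu_{F,\chi}(u)$, append
$e(u,p_1),\dots,e(u,p_r)$, and enter the result in a new table under
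$\nu_{F',\chi'}(u)$. Block if this name already has a different entry.
Finally replace $F$, $\chi$ and the table by the new ones.

Whatever is guessed, a completed step preserves the invariant. This
proves (i). For (ii), follow the chain of Proposition~\ref{prop:order}
and guess the markings of Lemma~\ref{lem:names}. Elements with the same
new name then have the same row, so no conflict arises. The tape holds
$O(|Y|^2+k|Y|+1)$ symbols, which fits in the workspace for a suitable
$c$.
\end{proof}

\section{From Slow Instances to Clocks}\label{sec:clock}

Turing machines in this section take no input.

\begin{theorem}\label{th:clock}
For every $h\ge1$ there are a constant $n_0$ and a polynomial-time
algorithm with the following property. Given an instance $S$, a Turing
machine $M$ and a number $n\ge|S|+|M|+n_0$ in unary, it builds an
instance $\Clock_h(S,M,n)$ such that:
\begin{enumerate}[\rm(i)]
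\item if $\Clock_h(S,M,n)$ is unsafe, then $M$ accepts within
$\exp_h(D(S)+n)$ steps, and every unsafe run uses at least as many
processes as $M$ takes steps;
\item if $M$ accepts within $\exp_h(D(S)+n)$ steps and the unsafe formula
of $S$ is satisfiable, then $\Clock_h(S,M,n)$ is unsafe.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

Put $E(m)=\exp_{h+2}(m+n)$. The program has a counter $m$, a workspace
$W$, two sets $Y,Y'$, and two copies $\ua,\ua'$ of the arrays of $S$. We
write $x$ for the configuration of $S$ induced by $\ua$ on $Y$, and $x'$
for the one induced by $\ua'$ on $Y'$. Distances refer to $S$.

We use two $W$-programs, which modify only their own auxiliary sets. Each
writes $S$, $M$ and $n$ on the tape, using polynomially many
instructions. Each then finds, by repeated halving, the number $\mu$ with
$|W|=E(\mu)$, and blocks if there is none.
\begin{itemize}
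\item $\Far$ runs $\Read$ on $x'$ and blocks unless the configuration on
the tape has distance greater than $\mu$.
\item $\Halt$ blocks unless $M$ accepts within $\exp_h(\mu+n)$ steps.
\end{itemize}
If $Y'\subseteq W$ and $|Y'|\le(\mu+2)n$, then $\Far$ needs a tape of
length polynomial in $\mu+n$, since the runs of length at most $\mu$ can
be searched depth first. The program $\Halt$ needs a tape of length
$O(n\exp_h(\mu+n))$. We have $\log_2E(\mu)=\exp_{h+1}(\mu+n)$, so we can
choose $n_0$ such that the workspace suffices in both cases, for all
$\mu$.

The instance $\Clock_h(S,M,n)$ is the translation of the program in
Figure~\ref{fig:clock}. Lines 1 and 4 use Lemma~\ref{lem:weak}, with $n$
increments before line 1 and $n$ decrements after line 4. Line 4 works on
a copy of $W$. Each loop is repeated an arbitrary number of times,
possibly zero. The program can be built in polynomial time.

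\begin{figure}[ht]
\centering
\begin{minipage}{.8\textwidth}
\begin{tabbing}
xxx\=xxx\=\kill
\textbf{procedure} $\Checkk(\mathit{Test})$\\
1\>set $W$ to a counter of value at most $E(m)$;\\
2\>$Y':=Y'\cap W$;\\
3\>run the relaxation of $\mathit{Test}$;\\
4\>set $m$ to a value such that $E(m)\le|W|$.\\[1ex]
\textbf{procedure} $\Round(\mathit{Test})$\\
5\>guess $Y'$ and $\ua'$; \ $\Checkk(\mathit{Test})$;\\
6\>\textbf{loop}\\
7\>\>apply a transition of $S$ to $\ua$, with witnesses in $Y$;
   \ $\Checkk(\mathit{Test})$;\\
8\>pick witnesses in $Y$ showing that $\ua$ satisfies $U$.\\[1ex]
\textbf{main program} (initially $m=0$)\\
9\>guess $Y$ and $\ua$;\\
10\>\textbf{loop}\\
11\>\>$\Round(\Far)$; \ $(Y,\ua):=(Y',\ua')$; \ increment $m$;\\
12\>$\Round(\Halt)$.
\end{tabbing}
\end{minipage}
\caption{The clock built from $S$.}\label{fig:clock}
\end{figure}

\subsection{Correctness}

Call a completed execution of $\Checkk$ \emph{faithful} if $m$ has the
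same value at its end as at its start.

\begin{lemma}\label{lem:check}
A completed check never increases $m$. In a faithful check, line 3 is a
terminating run of the $W$-program $\mathit{Test}$, with $|W|=E(m)$ and
$Y'\subseteq W$.
\end{lemma}
\begin{proof}
Let $m$ and $m'$ be the initial and final values. Let $W_1$ and $W_3$ be
the workspace after lines 1 and 3. Then
\[
E(m')\le|W_3|\le|W_1|\le E(m).
\]
Since $E$ is strictly increasing, $m'\le m$. If $m'=m$, equality holds
throughout. So $W$ does not shrink in line 3, and \eqref{eq:relax}
applies.
\end{proof}

\begin{lemma}\label{lem:round}
In every run of the program, $m\le d(x)$ holds at the start of each
round. If the round is completed, then this value of $d(x)$ is at most
$D(S)$, and the round contains a faithful check.
\end{lemma}
\begin{proof}
The inequality holds for the first round, where $m=0$. Suppose that a
round starts with counter value $m_0$ and configuration $x_0$, that
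$m_0\le d(x_0)$, and that the round is completed. Checks do not modify
$Y$ or $\ua$. So the transitions applied in line 7 form a run of $S$ from
$x_0$, which by line 8 ends in $U$. Therefore $d(x_0)$ is finite, and the
round contains at least $d(x_0)+1>m_0$ checks. No check increases $m$,
and at most $m_0$ of them can decrease it. So one of them is faithful.

Suppose now that the round is $\Round(\Far)$, and let $m_1$ be the value
of $m$ in a faithful check. By Lemma~\ref{lem:check} and
Theorem~\ref{th:read}(i), we have $d(x')\ge m_1+1$ at that moment. In the
rest of the round, $\ua'$ is unchanged, $Y'$ can only shrink, and $m$ can
only decrease. By Lemma~\ref{lem:mono}(i), $d(x')\ge m+1$ at the end of
the round. So line 11 establishes the inequality for the next round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clock}]
(i) Consider a terminating run. By Lemma~\ref{lem:round}, its last round
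has a faithful check with $m\le D(S)$. By Lemma~\ref{lem:check}, $M$
accepts within $\exp_h(m+n)$ steps, and the structure has at least
$E(m)\ge\exp_h(m+n)$ elements.

(ii) Put $D=D(S)$ and take a configuration of distance $D$, on a
structure $A$. A shortest run from it to $U$ passes through
configurations on $A$ of all distances $D,D-1,\dots,0$. By
Lemma~\ref{lem:mono}(ii), we obtain configurations $x_0,\dots,x_D$ on
subsets of $A$ such that $x_j$ has distance $j$ and at most $(j+1)n$
elements. Extend $A$ to a member of $\Cc$ with at least $E(D)$ elements,
and run the program there.

Guess $x=x_0$ in line 9. In the round that starts with $m=j<D$ and
$x=x_j$, guess $x'=x_{j+1}$ and follow a shortest run from $x_j$ in lines
6--8. In each check, choose a workspace $W\supseteq Y'$ with exactly
$E(j)$ elements, follow a terminating run of $\Far$, and restore $m=j$.
Such a run of $\Far$ exists by Theorem~\ref{th:read}(ii) and the choice
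of $n_0$. After $D$ rounds we have $m=D$ and $x=x_D$. In the last round,
guess $Y'=\emptyset$ and proceed in the same way. The test $\Halt$
succeeds by hypothesis, so the program terminates.
\end{proof}

\section{Optimality and Invariants}\label{sec:opt}

\subsection{Optimality of Backward Reachability}

A \emph{verifier} is a deterministic Turing machine that takes an
instance and, if it halts, correctly answers `safe' or `unsafe'. It need
not halt. For example, $\BR$ is a verifier, and so is its combination
with any computable method of invariant synthesis.

\begin{theorem}\label{th:opt}
For every verifier $V$ and every $h$ there is a polynomial $p$ such that,
for all sufficiently large $n$, there is a safe instance of size at most
$p(n)$ on which $V$ does not halt within $\exp_h(T(n)+n)$ steps.
\end{theorem}
\begin{proof}
Choose $S$ with $|S|\le n$, $D(S)=T(n)$ and a satisfiable unsafe formula.
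By Kleene's recursion theorem there is a machine $M$ that acts as
follows. It obtains its own description, puts $N=n+|M|+n_0$, and builds
\[
S^*=\Clock_{h+1}(S,M,N).
\]
It then runs $V$ on $S^*$, and accepts iff $V$ answers `safe'. With the
usual construction of self-reproducing machines, the size of $M$ and the
time it spends before starting $V$ are polynomial in $n$. Hence so is
$|S^*|$.

If $S^*$ were unsafe, $M$ would accept by Theorem~\ref{th:clock}(i), so
$V$ would have answered `safe'. This is impossible. Thus $S^*$ is safe.
By Theorem~\ref{th:clock}(ii), $M$ does not accept within
$\exp_{h+1}(T(n)+N)$ steps.

Suppose that $V$ halts on $S^*$ within $t=\exp_h(T(n)+n)$ steps. It
answers `safe', so $M$ accepts in time polynomial in $t$. For large $n$,
this time is at most $2^t\le\exp_{h+1}(T(n)+N)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:closure}
For every $h$ there is a polynomial $p$ such that
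$\exp_h(T(n)+n)\le T(p(n))$ for all large $n$. In particular, $\BR$ runs
in time $T(p(n))$ for some polynomial $p$ and all large $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:opt} to $\BR$, with $h+3$ in place of $h$. By
Proposition~\ref{prop:upper},
\[
\exp_{h+3}(T(n)+n)<\exp_2\big(T(p(n))+p(n)+c_0\big).
\]
So $T(p(n))>\exp_{h+1}(T(n)+n)-p(n)-c_0$, and the right-hand side exceeds
$\exp_h(T(n)+n)$ for large $n$. The last claim follows by taking $h=3$.
\end{proof}

The corollary also shows that the implementation of the satisfiability
checks in $\BR$ is immaterial here, as long as it is elementary.

\subsection{Completeness}

We write $T_{\Cc}$ for $T$ when the topology matters. In analogy with the
fast-growing complexity classes~\cite{Sch16}, let $\mathbf T_{\Cc}$ be
the class of problems decidable, for some $h$, in deterministic time
$T_{\Cc}(\exp_h(n))$ on all large inputs. By Corollary~\ref{cor:closure},
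this class is closed under elementary reductions.

\begin{theorem}\label{th:complete}
The safety problem over $\Cc$ is complete for $\mathbf T_{\Cc}$ under
elementary many-one reductions. If $\Cc'$ is another wqo topology, then
safety over $\Cc$ reduces in this sense to safety over $\Cc'$ iff, for
some $h$ and all large $n$,
\[
T_{\Cc}(n)\le T_{\Cc'}(\exp_h(n)).
\]
\end{theorem}
\begin{proof}
Membership follows from Corollary~\ref{cor:closure}. For hardness, let a
language $L$ be decidable in time $T(\exp_h(n))$, and let $\sigma$ be a
word of length $n$. We may assume that $n$ is large. Build a machine
$M_\sigma$ that runs the decision procedure on $\sigma$ and accepts iff
$\sigma\notin L$. Put $N=\exp_h(n)+|M_\sigma|+n_0$. Then $M_\sigma$ halts
within $\exp_1(T(\exp_h(n))+N)$ steps.

Form the program that branches non-deterministically to the programs of
$\Clock_1(S,M_\sigma,N)$, for all $S$ with $|S|\le\exp_h(n)$. It can be
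written down in elementary time. If $\sigma\in L$, no branch terminates,
by Theorem~\ref{th:clock}(i). If $\sigma\notin L$, the branch of an
instance of maximal depth terminates, by Theorem~\ref{th:clock}(ii). So
the resulting instance is safe iff $\sigma\in L$.

If the displayed inequality holds, safety over $\Cc$ belongs to
$\mathbf T_{\Cc'}$, and so it reduces to safety over $\Cc'$. Conversely,
a reduction followed by $\BR$ over $\Cc'$ is a verifier for $\Cc$. By
Corollary~\ref{cor:closure}, it runs in time $T_{\Cc'}(\exp_h(n))$ for
some $h$. Theorem~\ref{th:opt} then gives
$T_{\Cc}(n)\le T_{\Cc'}(\exp_h(p(n)))\le T_{\Cc'}(\exp_{h+1}(n))$ for
large $n$.
\end{proof}

\subsection{Safety Invariants}

Following~\cite{GR}, a \emph{safety invariant} is a universal formula
that is implied by $I$, preserved by $\tau$, and inconsistent with $U$.
For a safe instance, take the least number of quantifiers in a safety
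invariant, and let $\Inv(n)$ be the maximum over the safe instances of
size at most $n$. For an unsafe instance, take the least number of
processes in an unsafe run, and let $\Cut(n)$ be the maximum over the
unsafe instances of size at most $n$.

\begin{theorem}\label{th:inv}
There is a polynomial $p$ such that, for $f\in\{\Inv,\Cut\}$ and all
large $n$,
\[
f(n)\le T(p(n))\qquad\text{and}\qquad T(n)\le f(p(n)).
\]
\end{theorem}
\begin{proof}
When $\BR$ answers `safe', $\neg\beta$ is a safety
invariant~\cite[Section~5.1]{GR}, and it has at most $(D(S)+1)|S|$
quantifiers. When $S$ is unsafe, Lemma~\ref{lem:mono}(ii) gives an
initial configuration of finite distance with at most that many elements,
because $I$ is universal. So $f(n)\le(T(n)+1)n$, and
Corollary~\ref{cor:closure} gives the first inequality.

We turn to the lower bound on $\Inv$. A universal formula with $q$
quantifiers holds in a configuration iff it holds in all
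sub-configurations with at most $q$ elements. Up to equivalence, it is
therefore given by a set of configurations of size at most $q$. Whether
it is a safety invariant can be checked on the configurations of size at
most $q+|S|$. Let $V$ try all these candidates for $q=1,2,\dots$, and
answer `safe' when it finds an invariant. If there is one with $q$
quantifiers, $V$ halts within $\exp_3(q+|S|+c')$ steps, for a constant
$c'$. Theorem~\ref{th:opt} with $h=4$ gives a safe instance of size at
most $p(n)$ all of whose safety invariants satisfy
$q+p(n)+c'>2^{T(n)+n}$. For large $n$ this forces $q\ge T(n)$.

For the lower bound on $\Cut$, choose $S$ as in the proof of
Theorem~\ref{th:opt}. Let $M$ run $\BR$ on $S$, with $I$ replaced by an
unsatisfiable formula, and then accept. By Proposition~\ref{prop:upper},
$M$ takes at least $T(n)$ steps and, for large $n$, at most
$\exp_3(T(n)+N)$ steps, where $N=n+|M|+n_0$. By Theorem~\ref{th:clock},
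the instance $\Clock_3(S,M,N)$ is unsafe, and each of its unsafe runs
uses at least $T(n)$ processes. Its size is polynomial in $n$.
\end{proof}

Richer certificates do not help. A \emph{proof system} is a
polynomial-time algorithm that takes an instance and a word, and accepts
only if the instance is safe. An accepted word is a \emph{proof} for the
instance. A proof may consist, for example, of an invariant with
quantifier alternations and auxiliary variables, together with a formal
derivation of its properties.

\begin{corollary}\label{cor:proofs}
For every proof system there is a polynomial $p$ such that, for all large
$n$, some safe instance of size at most $p(n)$ has no proof of length at
most $T(n)$.
\end{corollary}
\begin{proof}
Let $V$ try all words in order of length. If $S$ has a proof of length
$\ell$, then $V$ halts within $\exp_2(\ell+|S|+c')$ steps, for a constant
$c'$. Apply Theorem~\ref{th:opt} with $h=3$.
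\end{proof}

\section{Discussion}\label{sec:disc}

On every wqo topology with unary and binary relations, we have shown that
four quantities agree in the worst case, up to a polynomial change in the
size of the input: the number of iterations of backward reachability, the
time needed to decide safety, the number of quantifiers in a smallest
safety invariant, and the size of a smallest faulty network. This is
consistent with the speed-ups observed in~\cite{GR}, which concern
particular benchmarks. It shows that no technique can extend them to all
instances over a topology.

\subsection{Related work}

The closest line of work proves completeness for fast-growing complexity
classes, one model at a time. It goes back to Urquhart~\cite{Urq} and
includes lossy counter machines~\cite{Schn}, lossy channel
systems~\cite{CS}, data nets~\cite{HSS12}, priority channel
systems~\cite{HSS14} and, most recently, nested reset counter
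systems~\cite{BS}; see~\cite{SS13,Sch16} for surveys. These results name
the exact ordinal level, which ours do not. For sets and linear orders
they already yield matching bounds, up to coarser changes of input size.
We know of no earlier result that applies uniformly to all wqo topologies
of a signature, nor of earlier matching bounds for array-based systems
over forests or cographs. From this line of work we borrow weak
computations and the budget argument behind Lemma~\ref{lem:check}. There,
a loss is exposed at the end of the run by an inverse Hardy computation.
In our construction losses are tolerated, and the given instance forces
so many repetitions that one of them has none.

A second line analyses the backward algorithm itself. For vector addition
systems it is much faster than the general wqo bound
suggests~\cite{BG}, and Schmitz and Sch\"utze~\cite{SSc} show that it is
optimal under the exponential time hypothesis. Those results are far
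finer than ours and concern specific models over $\mathbb N^d$. They also
show why a general statement should refer to the actual number of
iterations, which may be much smaller than the length of bad sequences.

For invariants, Ghilardi and Ranise~\cite{GR} prove that their synthesis
procedure finds a universal invariant whenever one exists. Padon et
al.~\cite{Padon} use Kruskal's theorem to decide the existence of
universal invariants for list-manipulating programs, and they give a
non-elementary lower bound. Theorem~\ref{th:inv} determines, in terms of
$T$, how large such invariants must be for array-based systems.

On the structural side, Theorem~\ref{th:dmt} is the one deep result that
we import. Lemma~\ref{lem:pivot} adapts the familiar method of cutting a
boundary evenly, used by Robertson and Seymour for tree-width~\cite{RS}.
Fixing representatives of a cut so that a graph falls into components is
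also the idea behind the canonisation of graphs of bounded rank-width by
Grohe and Neuen~\cite{GN}. Their algorithm stores information on tuples
of vertices. An array-based system has only boundedly many bits per
vertex, which is why we need the schedule and the names of
Section~\ref{sec:read}. The diagonal argument in Theorem~\ref{th:opt} is
classical.

\subsection{Future work}

Three questions remain. The first concerns relations of arity three or
more. Once membership in the topology is decidable in polynomial time,
Sections~\ref{sec:clock} and~\ref{sec:opt} use the bound on the arity
only through Theorem~\ref{th:read}, so it would suffice to extend that
theorem. The second concerns infinite data, such as the ordered rationals
considered in~\cite{GR}, which we have not treated. The third is to
locate $T_{\Cc}$ in the fast-growing hierarchy for topologies such as
forests. In particular, we do not know whether $T_{\Cc}$ always matches
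the length of controlled bad sequences of configurations. By
Theorem~\ref{th:complete}, the complexity of safety over such a topology
is now a question about the length of shortest error traces alone.

\appendix

\section{Omitted Proofs}

\subsection*{Balanced cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We encode structures as graphs. Let $J=\Gamma\cup\{0,*\}$, where $0$ and
$*$ are new symbols. For $A\in\Cc$, the graph $\widehat A$ has vertex set
$A\times J$ and the following edges:
\begin{itemize}
\item $(u,0)$ is adjacent to $(v,\gamma)$, for $\gamma\in\Gamma$, iff
$u\ne v$ and $e(u,v)=\gamma$;
\item $(u,*)$ is adjacent to $(u,j)$ for every $j\ne*$.
\end{itemize}
Let $\mathcal G$ be the class of all induced subgraphs of these graphs. A
$2$-coloured member of $\mathcal G$ is described by a colouring of some
$A\in\Cc$ with $3^{|J|}$ colours, which tells for each copy $(u,j)$ of
$u$ whether it is absent or has the first or the second colour. An
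embedding between two such coloured structures induces a
colour-preserving embedding of the corresponding graphs. So $\mathcal G$
is $2$-wqo. By Theorem~\ref{th:dmt}, its clique-width is bounded by some
$k$. Put $\kappa=2^k$.

Take a binary tree for $\widehat A$ as described in
Section~\ref{sec:prelim}. Starting at the root, move to a child with the
larger number of vertices of $B\times\{0\}$ below it, until this number
is at most $2|B|/3$. This happens at a leaf at the latest, because
$|B|\ge2$, and the number is then greater than $|B|/3$. Let $L'$ be the
set of vertices below the node reached, and let $R'$ be its complement.
The vertices of either side have at most $\kappa$ distinct neighbourhoods
in the other side. Put
\[
L=\{u\mid(u,0)\in L'\},\qquad R=A\sm L.
\]
Each of these sets contains at most $2|B|/3$ elements of $B$.

Call $u\in A$ \emph{torn} if it has copies in both $L'$ and $R'$. Then
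$(u,*)$ has a neighbour on the opposite side. The vertices $(u,*)$ have
pairwise disjoint neighbourhoods, so at most $2\kappa$ elements are torn.

Let $u,u'\in L$. Suppose that $(u,0)$ and $(u',0)$ have the same
neighbourhood in $R'$, and that $u$ and $u'$ are equivalent over the torn
elements of $R$. If $v\in R$ is not torn, all its copies lie in $R'$, so
$e(u,v)=e(u',v)$. Hence $u\equiv_Ru'$. This shows that $L$ has at most
$w=\kappa|\Gamma|^{2\kappa}$ labels, and the same holds for $R$ by
symmetry.
\end{proof}

\end{document}
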